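\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[$L^p$-regularity without gauge transformations]{$L^p$-regularity for fourth order systems with antisymmetric potentials: a proof without gauge transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
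We give a short proof of the $L^p$-regularity theorem of Guo, Wang and Xiang for the system
\[
\De^2u=\De(D\cdot\na u)+\dv(E\na u)+(\De\Om+G)\cdot\na u+f
\]
in dimensions $n\ge5$, where $\Om$ is antisymmetric and the coefficients have critical growth. No gauge is constructed. Antisymmetry is used once, through Kato's inequality, and the passage from H\"older continuity to $W^{3,q}$ rests on a single pointwise inequality. The proof also gives a little more: the estimate is linear in the data, and the smallness needed for regularity does not depend on $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}

Rivi\`ere \cite{R07} discovered that in two dimensions the weak solutions of $-\De u=\Om\cdot\na u$ are continuous whenever $\Om\in L^2$ is antisymmetric. Rivi\`ere and Struwe \cite{RS} treated higher dimensions under a smallness condition in Morrey spaces. Both proofs exploit the antisymmetry by passing to a Coulomb gauge.

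The fourth order theory grew out of the regularity theorems for biharmonic maps due to Chang, Wang and Yang \cite{CWY} and to Wang \cite{W}. Lamm and Rivi\`ere \cite{LR} found an antisymmetric structure and a conservation law in dimension four. For $n\ge5$, Struwe \cite{St} wrote the biharmonic map equation as the case $f=0$ of
\begin{equation}\label{eq:sys}
\De^2u=\De(D\cdot\na u)+\dv(E\na u)+(\De\Om+G)\cdot\na u+f ,
\end{equation}
and proved H\"older continuity by constructing a gauge in second order Morrey spaces.

For $f\neq0$ and $n=4$, see Wang and Zheng \cite{WZ} on approximate biharmonic maps, and Guo, Xiang and Zheng \cite{GXZ} and Xiang and Zheng \cite{XZ} on the Lamm--Rivi\`ere system. The last two papers rely on the conservation law. For $n\ge5$, the optimal third order regularity was established by Guo, Wang and Xiang \cite{GWX}. They combine Struwe's gauge with a Hodge decomposition, extension operators and Riesz potentials on weak Morrey spaces. They then prove improved estimates for the gauge, and rebuild it on a smaller ball at each step of a bootstrap.

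Gauges remain the standard tool for antisymmetric potentials; see for instance Bayer \cite{B}. Di Fratta \cite{DF} avoids them for second order systems in the plane, but he assumes integrability of $\dv\Om$ in place of antisymmetry. The purpose of this paper is to prove the theorem of \cite{GWX} without a gauge and without any additional hypothesis.

\subsection{Main results}

Let $n\ge5$, let $B_r=B_r(0)\subset\R^n$, and let $u\in W^{2,2}(B_1,\R^m)$ solve \eqref{eq:sys} in $B_1$ in the sense of distributions. Here $E\in L^2$ is an $m\times m$ matrix, $D,\Om\in W^{1,2}$ and $G\in L^{4/3}$ are $n$-tuples of such matrices, and each $\Om_k$ is antisymmetric. Summing over repeated indices, we have $D\cdot\na u=D_k\pa_ku$, and $\De\Om\cdot\na u$ means $\pa_j(\pa_j\Om_k\,\pa_ku)-\pa_j\Om_k\,\pa_j\pa_ku$. Put
\[
V=|\na^2u|+|\na u|^2,\qquad
\ep=\|\na^2u\|_{M^{2,n-4}(B_1)}+\|\na u\|_{M^{4,n-4}(B_1)} ;
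\]
the Morrey norms are recalled in Section \ref{sec:prelim}. We always assume the growth condition of \cite{St,GWX}: for some constant $\Lambda$,
\begin{equation}\label{GC}\tag{GC}
|D|+|\Om|\le\Lambda|\na u|,\qquad
|E|+|\na D|+|\na\Om|\le\Lambda V,\qquad
|G|\le\Lambda V|\na u| .
\end{equation}

We begin with a decay estimate.

\begin{theorem}\label{thm:decay}
Let $0<\al<1$ and $f\in M^{1,n-4+\al}(B_1)$. There are $\ep_0,C>0$, depending only on $n,m,\Lambda,\al$, such that if $\ep\le\ep_0$, then
\[
r^{1-n}\int_{B_r(x)}|\na u|\le C\Big(\frac r{1-|x|}\Big)^{\al}\big(\ep+\|f\|_{M^{1,n-4+\al}(B_1)}\big)
\]
for every ball $B_r(x)\subset B_1$. In particular $u\in C^{0,\al}_\loc(B_1)$. The same $\ep_0$ serves for all $\al\le1/2$.
\end{theorem}

From it we deduce the main theorem.

\begin{theorem}\label{thm:main}
Let $f\in L^p(B_1)$ with $n/4<p<\infty$, and suppose that either
\begin{itemize}
\item[(i)] $p<n$ and $q=np/(n-p)$, or
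\item[(ii)] $p\ge n$ and $1<q<\infty$.
\end{itemize}
There is $\ep_1=\ep_1(n,m,\Lambda)>0$ such that $\ep\le\ep_1$ implies $u\in W^{3,q}_\loc(B_1)$. Moreover, there are $\ep_2=\ep_2(n,m,\Lambda,q)\in(0,\ep_1]$ and $C=C(n,m,\Lambda,p,q)$ such that $\ep\le\ep_2$ implies
\begin{equation}\label{eq:main}
\|\na^3u\|_{L^q(B_{1/2})}\le C\big(\|\na u\|_{M^{4,n-4}(B_1)}+\|\na^2u\|_{M^{2,n-4}(B_1)}+\|f\|_{L^p(B_1)}\big).
\end{equation}
\end{theorem}

This contains both parts of \cite[Theorem 1.4]{GWX}. There the threshold for regularity depends on $p$ and $q$, and the constant in \eqref{eq:main} carries a power of $1+\ep+\|f\|_{L^p}$. The weak Morrey estimates of \cite[Theorem 1.2]{GWX} are not needed here. For completeness we recover them, with strong norms, in Appendix \ref{app}.

\subsection{Strategy of the proof}

Up to a divergence, the term $\De\Om\cdot\na u$ equals $-\om\De u$, where $\om=\dv\Om$. So $\De u$ solves a Schr\"odinger system with the antisymmetric potential $\om$. Since $z\cdot\om z=0$ for every vector $z$, Kato's inequality gives
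\[
\De z+\om z=R\quad\Longrightarrow\quad\De|z|\ge-|R| ,
\]
and the potential disappears. This requires $R\in L^1$, whereas the equation for $\De u$ has a divergence on its right side. We remove that divergence by subtracting from $\De u$ a corrector, obtained from a linear contraction. The mean value inequality then leads to Theorem \ref{thm:decay}.

For Theorem \ref{thm:main} we use only the size of the nonlinear terms. Representing $u$ on a ball of arbitrary radius bounds $V$ pointwise in terms of a maximal function of $V^2$ and the data. One choice of the radius makes the bound sublinear, which gives the regularity. A second choice makes it linear with a small constant, which gives \eqref{eq:main}.

Several ideas are borrowed. Rivi\`ere \cite{R11} treated the system $-\De v=\om v$ by combining a gauge with the maximum principle, and he suggested that the maximum principle should make an extension to Morrey spaces possible. Lemma \ref{lem:kato} is the standard vector form of Kato's inequality \cite{K}. Lemma \ref{lem:interp} is a variant of the Adams--Frazier inequality \cite{AF} and of \cite[Proposition 3.2]{St}. Its use to close a decay estimate for a weaker norm follows \cite{St,GWX}. Choosing a radius pointwise is Hedberg's method \cite{H}; see also \cite{MS}. Absorbing a critical term by interpolation against a small scale invariant norm is also a known device; compare Moser \cite{Mo}. What we add is the corrector, which lets Kato's inequality replace the gauge, and the reduction of the $L^p$ theory to Lemma \ref{lem:point}.

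We write $a\lesssim b$ for $a\le Cb$. The constant depends only on $n,m,\Lambda$ and on those exponents that occur in the estimate at hand. We assume throughout that $0<\ep\le1$, since $u$ is constant if $\ep=0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Morrey spaces}

For $1\le p<\infty$ and $0\le\lambda<n$, the norm of the Banach space $M^{p,\lambda}(U)$ is
\[
\|g\|_{M^{p,\lambda}(U)}=\sup_{x\in\R^n,\ r>0}r^{-\lambda/p}\|g\|_{L^p(U\cap B_r(x))}.
\]
When $U$ is a ball, restricting to $x\in U$ and $r<\operatorname{diam}U$, as in \cite{GWX}, gives an equivalent norm. Replacing $L^p$ by weak $L^p$ defines $M^{p,\lambda}_*$, which is needed only in the appendix. We abbreviate
\[
M^p=M^{p,n-4},\qquad [f]_\al=\|f\|_{M^{1,n-4+\al}(B_1)},\qquad d(x)=1-|x| .
\]
Note that $\|V\|_{M^2(B_1)}\le\ep$, and that $\|gh\|_{M^{4/3}}\le\|g\|_{M^2}\|h\|_{M^4}$ by H\"older's inequality.

\subsection{Riesz potentials}

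Let $N>0$ be the fundamental solution of $-\De$, and put
\[
I_\beta g=|\cdot|^{\beta-n}*|g|,\qquad
\M_rg(x)=\sup_{0<\rho\le r}\fint_{B_\rho(x)}|g|,\qquad \M g=\sup_{r>0}\M_rg .
\]
A function given on a ball is extended by zero before a convolution or a maximal operator is applied. We use the following classical results.

The maximal operator $\M$ is of weak type $(1,1)$ and is bounded on $L^p$ for $p>1$. Calder\'on--Zygmund operators are bounded on $L^p$ for $1<p<\infty$ \cite{Stein}. Consequently, if $\De^2u=\dv Z$ in $B_\rho$ with $Z\in L^q(B_\rho)$ and $1<q<\infty$, then $u\in W^{3,q}_\loc(B_\rho)$ and
\begin{equation}\label{eq:CZ}
\|\na^3u\|_{L^q(B_{\rho'})}\le C(n,q,\rho,\rho')\big(\|Z\|_{L^q(B_\rho)}+\|\na u\|_{L^1(B_\rho)}\big)\qquad(\rho'<\rho).
\end{equation}

\begin{proposition}[Adams \cite{A}]\label{prop:adams}
Let $0\le\lambda<n$, $1\le p<n-\lambda$ and $1/\tilde p=1/p-1/(n-\lambda)$. Then $I_1$ is bounded from $M^{p,\lambda}(\R^n)$ to $M^{\tilde p,\lambda}(\R^n)$ if $p>1$, and to $M_*^{\tilde p,\lambda}(\R^n)$ if $p=1$.
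\end{proposition}

Outside the appendix we need only the case $I_1:M^{4/3}\to M^2$ and the case $\lambda=0$, which is the Hardy--Littlewood--Sobolev inequality.

Fix $s=1+1/n$. Since $s<n/(n-1)$, Young's inequality gives
\begin{equation}\label{eq:young}
\|I_1g\|_{L^s(B_1)}+\|I_2g\|_{L^s(B_1)}\lesssim\|g\|_{L^1(B_1)}\qquad\text{for }g\in L^1(B_1).
\end{equation}
We also recall Hedberg's inequalities \cite{H}:
\begin{equation}\label{eq:hedberg}
I_\beta(\chi_{B_r(x)}g)(x)\lesssim r^\beta\M_rg(x)\quad(0<\beta<n),\qquad
I_1g\lesssim\|g\|_{M^1}^{1/4}(\M g)^{3/4}.
\end{equation}
The first follows by summing over dyadic annuli. For the second, $I_1g(x)$ is a multiple of $\int_0^\infty\big(\fint_{B_\rho(x)}|g|\big)\,d\rho$, and the integrand is $\lesssim\min\{\M g(x),\rho^{-4}\|g\|_{M^1}\}$.

\begin{lemma}\label{lem:rep}
Let $u\in W^{2,2}(B_1)$. For a.e.\ $x\in B_1$ and all $0<r\le d(x)$,
\begin{equation}\label{eq:rep1}
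|\na u(x)|\lesssim\fint_{B_r(x)}|\na u|+I_1(\chi_{B_r(x)}\De u)(x).
\end{equation}
If $\De^2u=\dv Z+H$ with $Z,H\in L^1(B_1)$, then also
\begin{equation}\label{eq:rep2}
r|\na u(x)|+r^2|\na^2u(x)|\lesssim r\fint_{B_r(x)}|\na u|+r^3\M_rZ(x)+r^4\M_rH(x).
\end{equation}
\end{lemma}

\begin{proof}
For $k\in\{1,2\}$ let $\Gamma=c|y|^{2k-n}$ be the fundamental solution of $\De^k$. Fix $\zeta\in C_c^\infty(B_1)$ equal to $1$ near $0$, and put $\Gamma_r=\zeta(\cdot/r)\Gamma$. Then $\De^k\Gamma_r=\delta_0-\psi_r$, where $\psi_r=r^{-n}\psi(\cdot/r)$ for a fixed $\psi\in C_c^\infty(B_1)$. Hence
\[
\na^ju=\na^{j-1}\psi_r*\na u+\na^j\Gamma_r*\De^ku\qquad\text{in }B_{1-r},\quad 1\le j\le k.
\]
Moreover $|\na^i\Gamma_r|\lesssim|y|^{2k-i-n}\chi_{B_r}$ for $i\le2k-1$. The case $k=1$ gives \eqref{eq:rep1}. For $k=2$, move the divergence onto the kernel and use \eqref{eq:hedberg} to get \eqref{eq:rep2}. Off one null set, this proves both inequalities for all rational $r<d(x)$. For any other $r$, use a rational radius in $[r/2,r)$.
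\end{proof}

\subsection{Kato's inequality}

The next lemma is the only place where antisymmetry is used.

\begin{lemma}\label{lem:kato}
Let $U\subset\R^n$ be open, and let $z\in L^2(U,\R^m)$, $\om\in L^2(U,so_m)$ and $R\in L^1(U,\R^m)$. If $\De z+\om z=R$, then $\De|z|\ge-|R|$ in the sense of distributions.
\end{lemma}

\begin{proof}
The function $J(\xi)=(|\xi|^2+\delta^2)^{1/2}$ is smooth and convex, and $|\na J|\le1$. So the mollifications $z_k$ of $z$ satisfy $\De(J(z_k))\ge\na J(z_k)\cdot\De z_k$. We have $z_k\to z$ a.e.\ and in $L^1_\loc$. Also $\De z_k\to\De z$ in $L^1_\loc$, because $\De z\in L^1$. In the limit,
\[
\De(J(z))\ge\frac{z\cdot(R-\om z)}{J(z)}=\frac{z\cdot R}{J(z)}\ge-|R| .
\]
Now let $\delta\to0$.
\end{proof}

\section{Morrey decay and H\"older continuity}\label{sec:decay}

We first rewrite the system. Let $\om=\pa_k\Om_k$, which is antisymmetric. The identity
\[
\De\Om\cdot\na u+\om\De u=\pa_j\big[(\pa_j\Om_k-\pa_k\Om_j)\pa_ku+\om\,\pa_ju\big]
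\]
follows from the product rule for smooth $\Om$ and $u$. It extends by density to $\Om\in W^{1,2}$ and $u\in W^{2,2}$. Let $A_j$ be the sum of the bracket and $\pa_j(D\cdot\na u)+E\pa_ju$. Then \eqref{eq:sys} and \eqref{GC} give
\begin{gather}
\De^2u+\om\De u=\dv A+G\cdot\na u+f,\label{eq:schr}\\
|\Om|\lesssim|\na u|,\qquad|\om|\lesssim V,\qquad|A|+|G|\lesssim V|\na u|.\label{eq:size}
\end{gather}

To measure decay, define for $B_r(x)\subset B_1$ and $0<t\le1$
\begin{gather*}
\varphi(x,r)=r\fint_{B_r(x)}|\na u|+r^2\Big(\fint_{B_r(x)}|\De u|^s\Big)^{1/s},\\
\Psi(t)=\sup\{\varphi(x,r):x\in B_1,\ 0<r\le t\,d(x)\},\qquad\Phi=\Psi(1).
\end{gather*}
The function $\Psi$ is nondecreasing, and $0<\Phi\lesssim\ep$ by H\"older's inequality.

\smallskip
\noindent\emph{Rescaling.} If $r\le t\,d(x)$, then $y\mapsto u(x+ry)$ solves \eqref{eq:sys} in $B_1$ with the data $rD$, $r^2E$, $r\Om$, $r^3G$, $r^4f$, evaluated at $x+ry$. Condition \eqref{GC} holds with the same $\Lambda$, and $\ep$ does not increase. The new $[f]_\al$ is at most $r^\al[f]_\al$. The new $\Phi$ is at most $\Psi(t)$, because $B_\rho(x')\subset B_r(x)$ implies $\rho\le t\,d(x)-|x-x'|\le t\,d(x')$.

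\begin{lemma}\label{lem:interp}
We have $\|\na u\|_{L^2(B_{1/2})}\lesssim\Phi$ and $\|\na u\|_{M^4(B_{1/2})}^2\lesssim\ep\Phi$.
\end{lemma}

\begin{proof}
Let $\mu=\M(\chi_{B_1}\De u)$. By \eqref{eq:rep1} and \eqref{eq:hedberg}, $|\na u|\lesssim\Phi/r+r\mu$ a.e.\ in $B_{1/2}$, for all $r\le1/2$. The choice $r=\frac12(\Phi/(\Phi+\mu))^{1/2}$ gives
\[
|\na u|^2\lesssim\Phi(\Phi+\mu).
\]
Since $\|\mu\|_{L^s}\lesssim\|\De u\|_{L^s(B_1)}\lesssim\Phi$, the first claim follows. The maximal theorem in $L^2$ gives
\begin{equation}\label{eq:L4}
\|\na u\|^2_{L^4(B_{1/2})}\lesssim\Phi\big(\Phi+\|\De u\|_{L^2(B_1)}\big)\lesssim\ep\Phi .
\end{equation}
This is the required Morrey bound for balls of radius greater than $1/6$. If $r\le1/6$ and $B_r(x)$ meets $B_{1/2}$, then $B_{2r}(x)\subset B_1$, and we apply \eqref{eq:L4} after rescaling that ball.
\end{proof}

The next lemma replaces the gauge transformation. It says that $\De u$ is bounded up to a small error.

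\begin{lemma}\label{lem:key}
If $\ep$ is small in terms of $n,m,\Lambda$, there is a function $h\ge0$ on $B_{1/4}$ such that
\[
|\De u|\lesssim\Phi+h\quad\text{a.e.\ in }B_{1/4},\qquad
\|h\|_{L^s(B_{1/4})}\lesssim\ep\Phi+\|f\|_{L^1(B_1)} .
\]
\end{lemma}

\begin{proof}
In this proof all functions and norms are taken on $U=B_{1/2}$.

\emph{Step 1: the corrector.} For a field $Z$ on $U$ put $TZ=-\dv(N*Z)$. Then $\De TZ=\dv Z$ in $U$ and $|TZ|\lesssim I_1Z$. Proposition \ref{prop:adams}, the Calder\'on--Zygmund inequality and \eqref{eq:young} give, respectively,
\[
\|TZ\|_{M^2}\lesssim\|Z\|_{M^{4/3}},\qquad
\|\na TZ\|_{L^{4/3}}\lesssim\|Z\|_{L^{4/3}},\qquad
\|TZ\|_{L^s}\lesssim\|Z\|_{L^1}.
\]
Since $\|\Om w\|_{M^{4/3}}\lesssim\ep\|w\|_{M^2}$, the map $w\mapsto T(A-\Om w)$ is a contraction of $M^2(U,\R^m)$ when $\ep$ is small. Let $w$ be its fixed point. The first two bounds on $T$ and \eqref{eq:size} yield
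\begin{equation}\label{eq:w1}
\|w\|_{M^2}+\|\na w\|_{L^{4/3}}\lesssim\|A\|_{M^{4/3}}\lesssim\ep\|\na u\|_{M^4}\le\ep .
\end{equation}
The third bound and Lemma \ref{lem:interp} yield
\begin{equation}\label{eq:w2}
\|w\|_{L^s}\lesssim\|A-\Om w\|_{L^1}\lesssim\big(\|V\|_{L^2}+\|w\|_{L^2}\big)\|\na u\|_{L^2}\lesssim\ep\Phi .
\end{equation}

\emph{Step 2: the corrected equation.} Since $\Om\in W^{1,2}\cap L^4$ and $w\in W^{1,4/3}\cap L^2$, the product rule applies to $\Om w$. Thus $\De w=\dv A-\om w-\Om\cdot\na w$. Subtracting this from \eqref{eq:schr}, we see that $z=\De u-w\in L^2$ satisfies
\[
\De z+\om z=R,\qquad R=G\cdot\na u+\Om\cdot\na w+f .
\]
By \eqref{eq:size}, \eqref{eq:w1} and Lemma \ref{lem:interp},
\begin{equation}\label{eq:R}
\|R-f\|_{L^1}\lesssim\big(\|G\|_{L^{4/3}}+\|\na w\|_{L^{4/3}}\big)\|\na u\|_{L^4}
\lesssim\ep\|\na u\|_{M^4}^2\lesssim\ep\Phi .
\end{equation}

\emph{Step 3: the mean value inequality.} By Lemma \ref{lem:kato}, $|z|-N*|R|$ is subharmonic in $U$. Hence, for a.e.\ $x\in B_{1/4}$,
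\[
|z(x)|-(N*|R|)(x)\le\fint_{B_{1/4}(x)}|z|\lesssim\|\De u\|_{L^1}+\|w\|_{L^1}\lesssim\Phi .
\]
Take $h=|w|+N*|R|$. Its norm is bounded by \eqref{eq:w2}, \eqref{eq:young} and \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Lemma \ref{lem:key} and \eqref{eq:rep1} with $r=1/8$ give $|\na u|\lesssim\Phi+I_1h$ a.e.\ in $B_{1/8}$. Let $0<\theta\le1/8$. Integrating this bound and the bound on $\De u$ over $B_\theta$, and using \eqref{eq:young}, we obtain
\[
\varphi(0,\theta)\lesssim\theta\Phi+\theta^{-n}\big(\ep\Phi+\|f\|_{L^1(B_1)}\big).
\]
Apply this after rescaling each ball $B_r(x)$ with $r\le t\,d(x)$. With $C_0=C_0(n,m,\Lambda)$, the result is
\begin{equation}\label{eq:rec}
\Psi(\theta t)\le C_0(\theta+\theta^{-n}\ep)\Psi(t)+C_0\theta^{-n}t^\al[f]_\al\qquad(0<t\le1).
\end{equation}
Choose first $\theta$ and then $\ep_0$ so that $C_0(\theta+\theta^{-n}\ep_0)\le\theta^\al/2$ and Lemma \ref{lem:key} applies. The choice made for $\al=1/2$ works for every smaller $\al$. The numbers $a_k=\theta^{-k\al}\Psi(\theta^k)$ then satisfy $a_{k+1}\le a_k/2+C[f]_\al$. Since $\Psi$ is nondecreasing,
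\begin{equation}\label{eq:decay}
\Psi(t)\lesssim t^\al\big(\Phi+[f]_\al\big)\qquad(0<t\le1).
\end{equation}
Taking $t=r/d(x)$ gives the stated estimate. H\"older continuity follows from Morrey's Dirichlet growth theorem \cite[Chapter III]{Gi}.
\end{proof}

\section{The $L^p$ theory}\label{sec:Lp}

Let $p$ and $q$ be as in Theorem \ref{thm:main}. In case (i) we have $q>n/3$, and in case (ii) we may assume $q\ge2$. So in both cases
\[
\ell=3q/4>1 .
\]
Let $\al=\min\{1/2,\,4-n/p\}$. Then $[f]_\al<\infty$ by H\"older's inequality. Let $\ep_1$ be the threshold of Theorem \ref{thm:decay} for exponents at most $1/2$, and assume $\ep\le\ep_1$.

In $B_1$ we have $f=\dv F$ with $F=-\na N*f$. The exponent $nq/(n+q)$ lies in $(1,n)$ and is at most $p$. So the Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{eq:F}
\|F\|_{L^q(B_1)}\lesssim\|f\|_{L^p(B_1)} .
\end{equation}
With $H=G\cdot\na u-\om\De u$, equation \eqref{eq:schr} becomes
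\begin{equation}\label{eq:crude}
\De^2u=\dv(A+F)+H,\qquad|A|^{4/3}+|H|\lesssim V^2 .
\end{equation}

\subsection{A pointwise inequality}

Put $g=d^4V^2$ in $B_1$, set $g$ and $F$ equal to zero outside $B_1$, and define
\[
W=\big(\M(g+|F|^{4/3})\big)^{1/4}.
\]
The weight $d^4$ lets us work on the fixed ball $B_1$ throughout. Since $g+|F|^{4/3}\in L^1$, the function $W^4$ lies in weak $L^1$. In particular $W$ is finite a.e.

\begin{lemma}\label{lem:point}
For a.e.\ $x\in B_1$ and every $t\in(0,1/2]$ with $tW(x)\le1$,
\begin{equation}\label{eq:point}
t^2g(x)^{1/2}\lesssim\Psi(t)+\big(tW(x)\big)^3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $r=t\,d(x)$. On $B_r(x)$ we have $d(x)/2\le d\le1$. So \eqref{eq:crude} and H\"older's inequality give
\[
d(x)^3\M_r(A+F)(x)\lesssim W(x)^3,\qquad d(x)^4\M_rH(x)\lesssim W(x)^4 .
\]
By \eqref{eq:rep2} and the assumption $tW(x)\le1$,
\[
r|\na u(x)|+r^2|\na^2u(x)|\lesssim\Psi(t)+\big(tW(x)\big)^3 .
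\]
The right side is $\lesssim1$, so $r^2|\na u(x)|^2\lesssim r|\na u(x)|$. It remains to note that $r^2V(x)=t^2g(x)^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1: $W^4\in L^\ell(\R^n)$.}
In \eqref{eq:point} take $t=(2+W)^{-3/(3-\al)}$. This is admissible because $t\le(2+W)^{-1}$, and it satisfies $(tW)^3\le t^\al$. By \eqref{eq:decay} there is a finite constant $C_f$, depending on $f$, such that a.e.\ in $B_1$
\[
g\le C_f\,t^{2\al-4}=C_f(2+W)^{4\sigma},\qquad\sigma=\frac{6-3\al}{6-2\al}<1 .
\]
If $W^4\in L^a(B_1)$ for some $a>\sigma$, it follows that $g\in L^{a/\sigma}$. The maximal theorem then gives $W^4\in L^{\min\{a/\sigma,\ell\}}(\R^n)$. Since $W^4$ is in weak $L^1$, we can start from any $a\in(\sigma,1)$. After finitely many repetitions we reach the exponent $\ell$.

\smallskip
\emph{Step 2: regularity.}
Fix $\rho<1$. By \eqref{eq:crude},
\[
\De^2u=\dv Z\quad\text{in }B_\rho,\qquad Z=A+F-\na N*(\chi_{B_\rho}H).
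\]
We have $g+|F|^{4/3}\le W^4$ a.e., and $\|g\|_{M^1}\le\ep^2\le1$. So the second inequality in \eqref{eq:hedberg} gives
\[
|Z|\le C_\rho\big(g^{3/4}+|F|+I_1g\big)\le C_\rho' W^3\qquad\text{a.e.\ in }B_\rho .
\]
By Step 1, $W^3\in L^q$. Hence \eqref{eq:CZ} shows that $u\in W^{3,q}_\loc(B_1)$. With $\rho=3/4$ it also gives
\begin{equation}\label{eq:third}
\|\na^3u\|_{L^q(B_{1/2})}\lesssim\|W^4\|_{L^\ell(\R^n)}^{3/4}+\ep .
\end{equation}

\smallskip
\emph{Step 3: the estimate.}
Let $\delta=\ep^{1/3}$, and now take $t=\delta/(2\delta+W)$ in \eqref{eq:point}. Then $t\le1/2$, $tW\le\delta\le1$ and $\Psi(t)\le\Phi\lesssim\delta^3$. Therefore, a.e.\ in $B_1$,
\[
g\lesssim t^{-4}\delta^6=\delta^2(2\delta+W)^4\lesssim\ep^2+\ep^{2/3}W^4 .
\]
By the maximal theorem,
\[
\|W^4\|_{L^\ell(\R^n)}\le C(n,m,\Lambda,q)\Big(\ep^2+\ep^{2/3}\|W^4\|_{L^\ell(\R^n)}+\|F\|_{L^q(B_1)}^{4/3}\Big).
\]
The left side is finite by Step 1. So the middle term can be absorbed once $\ep\le\ep_2(n,m,\Lambda,q)$. Together with \eqref{eq:third} and \eqref{eq:F}, this gives
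\[
\|\na^3u\|_{L^q(B_{1/2})}\lesssim\ep^{3/2}+\|F\|_{L^q(B_1)}+\ep\lesssim\ep+\|f\|_{L^p(B_1)},
\]
which is \eqref{eq:main}. \qed

\appendix

\section{Decay of the critical norms}\label{app}

Nothing above depends on this appendix. The following statement contains \cite[Theorem 1.2]{GWX}, where the norms on the left are weak Morrey norms.

\begin{proposition}
Under the assumptions of Theorem \ref{thm:decay}, with a smaller $\ep_0=\ep_0(n,m,\Lambda,\al)$,
\[
\|\na u\|_{M^{4,n-4+4\al}(B_{1/2})}+\|\na^2u\|_{M^{2,n-4+2\al}(B_{1/2})}\lesssim K,
\]
where $K=\|\na u\|_{M_*^{4,n-4}(B_1)}+[f]_\al$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\al$. We first show that
\begin{equation}\label{eq:cacc}
\|\na^2u\|_{L^2(B_{1/4})}\lesssim\min\{\Phi+[f]_\al,\ K\}.
\end{equation}
This is trivial if $[f]_\al\ge\ep$, so assume $[f]_\al<\ep$. Let $U=B_{1/2}$, $v=u-\fint_Uu$ and $S=\sup_U|v|$. By \eqref{eq:decay} and the Dirichlet growth theorem, $S\lesssim\Phi+[f]_\al\lesssim\ep$. Fix $\eta\in C_c^\infty(U,[0,1])$ with $\eta=1$ on $B_{1/4}$, and put
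\[
Q=S\int\eta^4V^2+\int\eta^2V\big(|\na u|+|v|\big)+\int_U|f||v| .
\]
Expand the identity $\int\pa_j\big(\eta^4|\na u|^2\,v\cdot\pa_ju\big)=0$, and test \eqref{eq:schr} with $\eta^4v\in W^{2,2}_0\cap W^{1,4}\cap L^\infty$. These two computations give, respectively,
\[
\int\eta^4|\na u|^4\lesssim Q,\qquad\int\eta^4|\na^2u|^2\lesssim Q+\int\eta^4V|\na u|^2 .
\]
By Young's inequality, $\int\eta^4V^2\lesssim Q$. Since $S$ is small, the inequalities of Young and Poincar\'e now give
\[
\int\eta^4V^2\lesssim\int_U|\na u|^2+\int_U|f||v| .
\]
The right side is $\lesssim(\Phi+[f]_\al)^2$, by Lemma \ref{lem:interp} and the bound on $S$.

It is also $\lesssim K^2$. This is clear for the first integral. For the second, $|v|\lesssim I_1(\chi_U\na u)$ in $U$, so $\int_U|f||v|\lesssim\int_U|\na u|\,I_1f$. Fix $b$ with $\frac43<b<\frac{4-\al}{3-\al}$. Proposition \ref{prop:adams} with $p=1$ gives $\|I_1f\|_{L^b(U)}\lesssim[f]_\al$. The conjugate exponent $b'$ is less than $4$, so $\|\na u\|_{L^{b'}(U)}\lesssim K$. This proves \eqref{eq:cacc}.

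Rescaling does not increase $K$. Hence the second bound in \eqref{eq:cacc} gives $\Psi(1/4)\lesssim K$. Iterating \eqref{eq:rec} from $t=1/4$ gives $\Psi(t)\lesssim t^\al K$ for $t\le1/4$. Now let $x\in B_{1/2}$ and $r\le1/8$. After rescaling $B_r(x)$, the quantity $\Phi+[f]_\al$ is $\lesssim r^\al K$. Apply the first bound in \eqref{eq:cacc} on $B_r(x)$, and then the first inequality in \eqref{eq:L4} on $B_{r/4}(x)$. We obtain
\[
r^{4-n}\int_{B_{r/4}(x)}|\na^2u|^2\lesssim(r^\al K)^2,\qquad
r^{4-n}\int_{B_{r/8}(x)}|\na u|^4\lesssim(r^\al K)^4 .
\]
For larger radii, cover $B_{1/2}$ by a bounded number of these balls.
\end{proof}

\end{document}
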